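\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\hol}{\mathcal{O}}
\newcommand{\BB}{\mathcal{B}}
\newcommand{\QED}{\hfill Q.E.D.\medskip}

\newtheorem{teo}{Theorem}[section]
\newtheorem{df}[teo]{Definition}
\newtheorem{lem}[teo]{Lemma}
\newtheorem{oss}[teo]{Remark}

\title{Deformations in the large of complex tori: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

Kodaira and Spencer asked (\cite{k-s}, Problem 8) whether a complex torus remains a complex torus under arbitrary deformations, and they settled the case of dimension two. The general case is a theorem of Catanese (\cite{cat02}, Theorems 4.1 and 4.6, and \cite{cat04}, where a weaker result is attributed to Andreotti and Stoll \cite{a-s}). This note gives a short proof of it.

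The difficulty lies in passing to a limit. A limit of K\"ahler manifolds need not be K\"ahler (\cite{hir}), and topology alone cannot decide the matter, since the real torus of dimension six carries complex structures which are not complex tori (\cite{bla}, \cite{somm}).

Catanese reduces to families over a disk and extends the holomorphic 1-forms to the central fibre by the theorems on direct images and base change. He then proves a Hodge decomposition for the first cohomology of that fibre, builds the relative Albanese map, and shows that its ramification divisor is empty. Limits of tori are treated again, inside much more general results, by Li (\cite{li}) and by Liu and Shen (\cite{l-s}), who also work with direct images over a disk.

We keep Catanese's idea of following the 1-forms to the limit, but we need none of these constructions. Orthonormal bases of 1-forms converge, by Montel's theorem. The wedge product of the limit forms is not zero, because it is not zero in cohomology. Hence it vanishes nowhere, by Hurwitz's theorem, which takes the place of the ramification divisor. Complex conjugates and periods never enter, and the parameter space plays no role.

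Two other debts should be recorded. A closed holomorphic coframe on the limit is also the way in which Li recognizes a torus, and limits of holomorphic coframes were studied, under an additional metric hypothesis, by Angella and Tomassini (\cite{a-t}).

Section 1 contains the statement and two standard lemmas, and section 2 the limit argument. The stability of tori under small deformations is classical, but in section 3 we derive it from Fourier series, so that the complete proof uses no sheaf cohomology, no Hodge theory and no deformation theory. Section 4 is a complement, not needed for tori. It treats the companion result of \cite{cat02} on the product of a curve with a torus, whose statement has to be amended as in \cite{cat04}.

\section{What is a limit of complex manifolds?}

Our manifolds are connected. A {\bf family} is a proper holomorphic map $\pi:\Xi\to\BB$ of complex spaces, with connected fibres $X_b$, which locally on $\Xi$ is a projection $D\times\BB'\to\BB'$. Here $D\subset\C^n$ is a ball and $\BB'\subset\BB$ is open. The base may be singular, so Kuranishi families are included. {\bf Deformation in the large} is the equivalence relation generated by being fibres of one family with connected base.

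\begin{teo}\label{main}
In any family, the set of points $b\in\BB$ such that $X_b$ is a complex torus is both closed and open. In particular, only complex tori occur as deformations in the large of a complex torus.
\end{teo}

We shall argue with sequences of complex structures on a fixed compact differentiable manifold $M$.

\begin{df}\label{conv}
We say that $X_\nu=(M,J_\nu)$ {\bf converges} to $X_0=(M,J_0)$ if $M$ is covered by holomorphic charts $\psi_0:D\to X_0$, each of which is a limit of holomorphic charts $\psi_\nu:D\to X_\nu$, with all derivatives and uniformly on compact sets.
\end{df}

In this situation $J_\nu\to J_0$ in the $C^\infty$ topology.

If $b_\nu\to 0$ in the base of a family, Ehresmann's lemma identifies the nearby fibres with $X_0$ in such a way that $X_{b_\nu}$ converges to $X_0$. The charts $\psi_\nu$ come from the local products $D\times\BB'$. (This works over a singular base as well. Extend a differentiable embedding $X_0\subset\R^N$ to the nearby fibres, using the local products and a partition of unity, and compose with the retraction of a tubular neighbourhood onto $X_0$.)

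We write $V(X)$ for the space of closed holomorphic 1-forms on $X$.

\begin{lem}\label{montel}
Let $X_\nu$ converge to $X_0$, with $\dim V(X_\nu)\geq q$ for all $\nu\geq 1$. Then, along a subsequence, there are linearly independent forms $\omega_{1,\nu},\dots,\omega_{q,\nu}\in V(X_\nu)$ which converge in $C^\infty$ to linearly independent forms $\omega_1,\dots,\omega_q\in V(X_0)$.
\end{lem}

PROOF. Fix a Riemannian metric on $M$ and choose the $\omega_{j,\nu}$ orthonormal in $L^2$. The coefficients of $\psi_\nu^*\omega_{j,\nu}$ are holomorphic functions on $D$, bounded in $L^2$ on each compact set. By the mean value inequality and Montel's theorem, a subsequence converges locally uniformly with all derivatives. Do this for finitely many charts covering $M$. The limit forms are closed, holomorphic on $X_0$, and still orthonormal.
\QED

The second lemma is classical (cf.\ \cite{wang}).

\begin{lem}\label{coframe}
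Let $X$ be a compact complex manifold of dimension $n$, and let $\omega_1,\dots,\omega_n\in V(X)$ be linearly independent at every point. Then $X$ is a complex torus.
\end{lem}

PROOF. The dual holomorphic vector fields $\xi_1,\dots,\xi_n$ commute, since $\omega_k([\xi_i,\xi_j])=-d\omega_k(\xi_i,\xi_j)=0$. As $X$ is compact, their flows define a holomorphic action of $\C^n$. All orbits are open, so there is only one, and $X=\C^n/\Lambda$ with $\Lambda$ discrete and cocompact.
\QED

\section{Limits of tori}

\begin{teo}\label{closed}
If complex tori $X_\nu$ converge to $X_0$, then $X_0$ is a complex torus.
\end{teo}

PROOF. Apply Lemma \ref{montel} with $q=n=\dim X_0$, and set
$$\Omega_\nu=\omega_{1,\nu}\wedge\dots\wedge\omega_{n,\nu},\qquad \Omega=\omega_1\wedge\dots\wedge\omega_n .$$
Holomorphic 1-forms on a torus are translation invariant, so $\Omega_\nu$ has no zeros.

STEP I. $\Omega$ is not identically zero.

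If $\sum c_j\omega_j=df$, then $f$ is holomorphic on $X_0$, hence constant, and all the $c_j$ vanish. So the classes $[\omega_1],\dots,[\omega_n]$ are linearly independent in $H^1(M,\C)$. Since $M$ is a real torus, its cohomology is the exterior algebra on $H^1(M,\C)$. Therefore $[\Omega]\neq 0$.

STEP II. $\Omega$ has no zeros.

In each chart, the coefficient of $\psi_0^*\Omega$ is the locally uniform limit of the coefficients of $\psi_\nu^*\Omega_\nu$, which are holomorphic functions without zeros. By Hurwitz's theorem it has no zeros or it vanishes identically. The second case is excluded by Step I and the identity principle.

Now Lemma \ref{coframe} applies to $\omega_1,\dots,\omega_n$.
\QED

\begin{oss}
Step I is what distinguishes the cotangent bundle from an arbitrary vector bundle. On $\PP^1$, the bundle $\hol(1)\oplus\hol(-1)$ is a limit of trivial bundles, and its two independent sections have wedge product zero.
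\end{oss}

\section{Small deformations of tori}

The next result goes back to Kodaira and Spencer, and the reader who takes it for granted may pass directly to the end of the section. The argument we give is a periodic version of the usual solution of the Beltrami equation (\cite{a-b}; see \cite{l-z} for this method on compact K\"ahler manifolds).

\begin{teo}\label{open}
If $X_\nu$ converges to a complex torus $X_0=\C^n/\Lambda$, then $X_\nu$ is a complex torus for large $\nu$.
\end{teo}

PROOF. Write $\partial_j=\partial/\partial z_j$ and $\bar\partial_j=\partial/\partial\bar z_j$. For large $\nu$, the vectors of type $(0,1)$ on $X_\nu$ have a frame
$$L_j=\bar\partial_j+P_j,\qquad P_j=\sum_k\mu_{jk}\,\partial_k ,$$
where the $\mu_{jk}$ are $\Lambda$-periodic and tend to $0$ in $C^\infty$ as $\nu\to\infty$. By integrability $[L_i,L_j]$ is a combination of $L_1,\dots,L_n$. Since it involves no $\bar\partial_k$, it is zero.

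We fix $k$ and correct $z_k$ to a function which is holomorphic for $J_\nu$.

STEP I. For large $\nu$ there is a periodic function $u$, tending to $0$ in $C^2$, such that the periodic functions $f_j:=L_j(z_k+u)$ satisfy $\sum_j\partial_jf_j=0$.

Let $W^s$ be the Sobolev space of periodic functions of mean zero, and take $s=n+3$, so that $W^s\subset C^2$. The operator $E=\sum_j\partial_jL_j:W^s\to W^{s-2}$ tends in norm to $\sum_j\partial_j\bar\partial_j$, which is invertible by Fourier series. So $E$ has a uniformly bounded inverse for large $\nu$, and we take $u=-E^{-1}(\sum_j\partial_j\mu_{jk})$.

STEP II. For large $\nu$ the $f_j$ are constant.

In terms of $L^2$ norms on $X_0$, we have
$$N:=\sum_{i,j}\|\partial_if_j\|^2=\sum_{i<j}\|\bar\partial_if_j-\bar\partial_jf_i\|^2+\Big\|\sum_j\partial_jf_j\Big\|^2 .$$
Indeed, on each Fourier mode this is Lagrange's identity
$$|\zeta|^2|c|^2=\sum_{i<j}|\zeta_ic_j-\zeta_jc_i|^2+\Big|\sum_j\bar\zeta_jc_j\Big|^2 .$$
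The last term in the formula for $N$ vanishes by Step I. Moreover $L_if_j=L_jf_i$, that is, $\bar\partial_if_j-\bar\partial_jf_i=P_jf_i-P_if_j$. Hence $N\leq K\,(\sup|\mu_{ij}|)^2N$, with $K$ depending only on $n$. For large $\nu$ this forces $N=0$, and so the periodic functions $f_j$ are constant.

It follows that $w_k:=z_k+u-\sum_jf_j\bar z_j$ is annihilated by every $L_i$. Its differential is periodic, so $dw_k\in V(X_\nu)$, and $dw_k$ tends uniformly to $dz_k$. For large $\nu$ the forms $dw_1,\dots,dw_n$ are therefore independent at every point, and Lemma \ref{coframe} applies.
\QED

PROOF OF THEOREM \ref{main}. The set in question is closed by Theorem \ref{closed} and open by Theorem \ref{open}. If $\BB$ is connected, it is therefore empty or equal to $\BB$.
\QED

\begin{oss}
Holomorphic dependence on the parameter was never used. Theorem \ref{main} thus holds equally for differentiable families in the sense of \cite{k-s}.
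\end{oss}

\section{The case of a curve times a torus}

Let $C$ be a curve of genus $g\geq2$ and $T=\C^d/\Lambda$ a complex torus, with $d\geq1$. Theorem 4.10 of \cite{cat02} states that the deformations of $C\times T$ are again products. Taken literally this is not so.

\begin{oss}
Each $\rho\in H^1(C,\C^d)$ lets $\pi_1(C)$ act on $T$ by translations. The principal bundles $X_\rho=(\tilde C\times T)/\pi_1(C)$ over $C$ form a family containing $C\times T$.

Suppose that $X_\rho$ is the product of a curve and a torus. The projection to $C$ is constant on the torus factor and has connected fibres, so it maps the curve factor isomorphically onto $C$. Thus the bundle has a section, which means that the image of $\rho$ in $H^1(C,\hol_C)^d$ comes from the countable group $H^1(C,\Lambda)$. This fails for general $\rho$, because $H^1(C,\C)\to H^1(C,\hol_C)$ is onto.
\end{oss}

The correct statement is the following case of Theorem 5.1 of \cite{cat04}. We deduce it from Lemma \ref{montel} and from the upper semicontinuity of $b\mapsto h^1(X_b,\hol_{X_b})$ in a family (\cite{gra}).

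\begin{teo}
Any deformation in the large of $C\times T$ is a holomorphic principal bundle over a curve of genus $g$, whose group is a complex torus of dimension $d$.
\end{teo}

PROOF. Let $M$ be the differentiable manifold $C\times T$, and put $n=d+1$. Call $X$ a {\bf bundle} if it is diffeomorphic to $M$ and a complex torus of dimension $d$ acts on it freely and holomorphically. We show that this is an open and closed condition in families, and that the quotient has genus $g$. Consider the real tori
$$S=H_1(T,\R)/H_1(T,\Z)\ \subset\ A=H_1(M,\R)/H_1(M,\Z),$$
and let $\mathfrak s=H_1(T,\R)$ be the tangent space of $S$.

For a complex structure $X$ on $M$, with $V=V(X)$, the map $V\oplus\bar V\to H^1(M,\C)$ is injective, because pluriharmonic functions on $X$ are constant (\cite{kod}). Call $X$ {\bf full} if it is bijective, that is, if $\dim V=g+d$. Since $V$ is the kernel of $H^1(M,\C)\to H^1(X,\hol_X)$, this holds whenever $h^1(\hol_X)\leq g+d$.

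If $X$ is full, the identification $H_1(M,\R)=V^\vee$ makes $A$ a complex torus. Integration from a fixed base point gives the holomorphic Albanese map $a:X\to A$, which induces the identity on $H_1$. By Lemma \ref{montel}, a limit $X_0$ of full structures $X_\nu$ is full. Moreover $a_\nu\to a_0$ in $C^\infty$ along a subsequence, since bases of 1-forms converge together with their periods.

STEP I. If $X$ is full, then $S$ is a complex subtorus of $A$, the map $a$ is an immersion outside a proper analytic subset $R$, and the image of $da$ contains $\mathfrak s$ at every point outside $R$.

We claim that the restriction $V\to H^1(T,\C)$ has rank at most $d$. Otherwise pick $\theta_1,\dots,\theta_{d+1}\in V$ with independent restrictions. As $\dim V\geq d+2$, there is a nonzero $\eta\in V$ whose restriction is either zero or independent of theirs. In both cases $[\eta\wedge\theta_1\wedge\dots\wedge\theta_{d+1}]\neq0$ by the K\"unneth formula. This is absurd for a form of type $(n+1,0)$.

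So the kernel $U$ of the restriction has dimension at least $g$, whence $U\oplus\bar U=H^1(C,\C)$. Thus $\mathfrak s$ is the annihilator of $U$ in $V^\vee$, and is a complex subspace.

The cohomology of $M$ is generated in degree one, so $a^*$ is nonzero in degree $2n$ and $a$ is an immersion somewhere. Let $f:X\to A/S$ be the induced map, and let $\kappa,\kappa'$ be K\"ahler forms on $A$ and $A/S$. Since $f^*H^1(A/S)=H^1(C)$, we have $f^*H^4(A/S)=0$, and hence
$$\int_X(f^*\kappa')^2\wedge(a^*\kappa)^{n-2}=0 .$$
The integrand is nonnegative, and it is positive at any point outside $R$ where $df$ has rank at least $2$. So outside $R$ the kernel of $df$ has dimension at least $d$, and $da$ maps it onto $\mathfrak s$.

STEP II. If $X$ is a bundle, then its base has genus $g$, we have $h^1(\hol_X)\leq g+d$, and $a$ is an embedding with $S$-invariant image.

Let $p:X\to C'$ be the quotient by the torus $T'$. The image of $\pi_1(T')$ in $\pi_1(C)\times\pi_1(T)$ is central, so it lies in $\pi_1(T)$, and the quotient $\pi_1(C')$ is not abelian. Therefore $C'$ is aspherical and $\pi_1(C')$ has trivial centre. It follows that $\pi_1(T')$ maps isomorphically onto $\pi_1(T)$, and that $C'$ has genus $g$.

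Translations act trivially on $H^1(T',\hol_{T'})$, so $R^1p_*\hol_X\cong\hol_{C'}^d$. The Leray sequence gives $h^1(\hol_X)\leq g+d$, and $X$ is full.

The forms in $V$ are constant on holomorphic vector fields. Hence $a$ is equivariant for a homomorphism $T'\to A$, which by the above is an isomorphism onto $S$. The induced map $C'\to A/S$ is bijective on integral $H_1$, so it is the embedding of $C'$ in its Jacobian. Therefore $a$ is an embedding.

STEP III. The condition is open.

Let fibres $X_\nu$ converge to a bundle $X_0$. By Step II and semicontinuity, $X_\nu$ is full for large $\nu$. Along a subsequence $a_\nu\to a_0$, so $a_\nu$ is an embedding for large $\nu$. By Step I its compact image is everywhere tangent to $\mathfrak s$, hence invariant under $S$. Thus $X_\nu$ is a bundle, and no sequence of fibres which are not bundles can converge to $X_0$.

STEP IV. The condition is closed.

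Let bundles $X_\nu$ converge to $X_0$. Then $X_0$ is full, and we may assume $a_\nu\to a_0$. For $v\in\mathfrak s$, Step II gives a holomorphic vector field $\xi_\nu(v)$ on $X_\nu$ with $da_\nu(\xi_\nu(v))=v$. These fields converge locally uniformly outside the set $R$ of $X_0$, where $da_0$ is injective. In the charts $\psi_\nu$ their coefficients are holomorphic on all of $D$. By the maximum principle, applied on small disks whose boundaries avoid $\psi_0^{-1}(R)$, they converge everywhere.

The limits $\xi_0(v)$ are holomorphic and commute, and their flow at time one is the identity for $v\in H_1(T,\Z)$, because these properties pass to the limit. So they define an action of $S$ on $X_0$ for which $a_0$ is equivariant, and this action is therefore free. It is holomorphic because $v\mapsto\xi_0(v)$ is complex linear, as one sees outside $R$. Thus $X_0$ is a bundle.
\QED

\end{document}
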